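\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{conj}{Conjecture}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\SD}{\mathcal{SD}}

\title{Symmetric differences and differences in intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Kiselev and Kupavskii conjectured that for $n>10k$ no intersecting family of $k$-subsets of an $n$-set has more distinct symmetric differences than a star. We prove this conjecture and find the optimal constant. The star is extremal for $n\ge 6k-5$ and also for $n\ge(3+\sqrt5)k+300$, and $3+\sqrt5$ cannot be replaced by a smaller number. We also show that the star has the most ordinary differences for $n\ge 6k-5$. Both statements were previously known for $n$ of order at least $k\log k$. The main tool is a weighted inequality of cross-intersecting type.
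\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$, and $\binom Zk$ for the collection of $k$-subsets of $Z$. A family of sets is \textit{intersecting} if no two of its members are disjoint. The simplest example in $\binom{[n]}k$ is a \textit{star}, which consists of all $k$-sets through a fixed element. By the Erd\H os--Ko--Rado theorem \cite{EKR}, for $n\ge 2k$ no intersecting subfamily of $\binom{[n]}k$ has more members than a star. This paper is about two other ways to measure a family.

\begin{defn} For a family $\F$ put
$$\D(\F)=\{A\setminus B: A,B\in\F\},\qquad \SD(\F)=\{A\triangle B: A,B\in\F\}.$$
\end{defn}

Marica and Sch\"onheim \cite{MS} proved that $|\D(\F)|\ge|\F|$. Upper bounds for intersecting families were studied by Frankl \cite{Fr21}. For $n\ge 2k$ the numbers of differences and of symmetric differences of a star are, respectively,
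$$d(n,k)=\sum_{i=0}^{k-1}\binom{n-1}{i}\qquad\text{and}\qquad s(n,k)=\sum_{i=0}^{k-1}\binom{n-1}{2i}.$$
Frankl conjectured that $|\D(\F)|\le d(n,k)$ for intersecting $\F\subset\binom{[n]}k$, and proved it for $n$ at least quadratic in $k$. Frankl, Kiselev and Kupavskii \cite{FKK} extended this to $n\ge 50k\ln k$, $k\ge 50$, and found counterexamples with $n<4k$. For symmetric differences they proposed the following.

\begin{conj}[\cite{FKK}] If $n>10k$ and $\F\subset\binom{[n]}k$ is intersecting, then $|\SD(\F)|\le s(n,k)$.\end{conj}

The best result known to us is due to Feng, Huang, Wang and Wu \cite{FHWW}, who confirmed the conjecture for $n\ge 100k\ln k$, $k\ge50$. The case $k=1$ is trivial, and our main theorem covers all other cases.

\begin{thm}\label{thmsd} Let $k\ge2$, and let $\F\subset\binom{[n]}k$ be intersecting. If
$$n\ge 6k-5\qquad\text{or}\qquad n\ge(3+\sqrt5)k+300,$$
then $|\SD(\F)|\le s(n,k)$. The inequality is strict unless $\F$ is contained in a star.
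\end{thm}

The additive term $300$ has not been optimized, but the constant $3+\sqrt5=5.236\ldots$ is best possible.

\begin{prop}\label{propex} Let $2<c<3+\sqrt5$, let $k$ be large enough in terms of $c$, and put $n=\lfloor ck\rfloor$. Then some intersecting family $\F\subset\binom{[n]}k$ has $|\SD(\F)|>s(n,k)$.
\end{prop}

The same approach gives a linear range in Frankl's problem.

\begin{thm}\label{thmd} Let $k\ge2$, $n\ge 6k-5$, and let $\F\subset\binom{[n]}k$ be intersecting. Then $|\D(\F)|\le d(n,k)$. The inequality is strict unless $\F$ is contained in a star.
\end{thm}

Here we do not obtain the optimal constant. By Theorem \ref{thmd} and the examples of \cite{FKK}, it lies between $4$ and $6$.

Our method comes from the Erd\H os--Ko--Rado theorem for $\{0,\pm1\}$-vectors of Frankl and Kupavskii \cite{FK}. They split the family according to one coordinate and play the two parts against each other, using bounds on $|\A|+c|\mathcal B|$ for cross-intersecting families. The weight $c$ is chosen so that averaging gives back the quantity of interest, and one of the bounds is obtained by looking at a random disjoint pair of sets. We use a graded form of that bound, with one weight for each possible size of $A\cap B$. Locating a popular element first and then comparing the family with its star is a common plan in the area, and it is also followed in \cite{FKK}.

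Section \ref{secsum} outlines the argument. Section \ref{secex} contains the proof of Proposition \ref{propex}, and Section \ref{secaux} collects the tools. The two ranges of Theorem \ref{thmsd} are treated in Sections \ref{seclarge} and \ref{secsharp}, and Theorem \ref{thmd} in Section \ref{secd}.

Throughout, $k\ge2$, $Y=[2,n]$, $\varphi=(1+\sqrt5)/2$ and
$$h=2k-2,\qquad h_j=2k-2j\quad(1\le j\le k).$$
Note that $3+\sqrt5=2\varphi^2$, and that for $r>0$ the conditions $r\le1/\varphi$ and $r^2\le1-r$ are equivalent. We write $(x)_i=x(x-1)\cdots(x-i+1)$.

\section{Summary}\label{secsum}

The largest possible symmetric differences have size $h$. They come from two members that share exactly one element, which we call the centre. The basic observation is that two disjoint symmetric differences of size $h$ have the same centre. Hence, if $\SD(\F)$ has almost as many $h$-sets as a star produces, then the eigenvalues of the Kneser graph force most of them to have one centre, say $1$.

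Next we split $\SD(\F)$ according to the element $1$. A member $B\in\F$ that avoids $1$ creates new symmetric differences containing $1$. It also destroys some old ones, since an $h$-set that meets $B$ in at most one element cannot have centre $1$. The weighted inequality of Section \ref{secw} shows that the loss exceeds the gain.

It remains to see why there are many $h$-sets in $\SD(\F)$ when $|\SD(\F)|\ge s(n,k)$. For $n\ge 6k-5$ there are simply too few smaller sets. Near $(3+\sqrt5)k$ this is no longer enough, and we apply the weighted inequality a second time, now on the whole ground set. The condition $r^2\le 1-r$ appears in both applications, and it accounts for the constant.

The proof of Theorem \ref{thmd} has the same first two steps. The rule about centres is weaker there, but the comparison with the star is easier.

\section{Comparing the constructions}\label{secex}

We compare the star with a well-known family that goes back to Frankl's work on the maximum degree \cite{Fr87}. Fix $q\ge2$, let $k>q+1$, put $J=[2,q+1]$, and define the intersecting family
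$$\A_q=\Big\{A\in\binom{[n]}k: 1\in A,\ A\cap J\ne\emptyset\Big\}\cup\Big\{B\in\binom{[n]}k: J\subset B\Big\}.$$

\begin{proof}[Proof of Proposition \ref{propex}] Put $M=n-1-q$. The symmetric differences of the star of $1$ are the subsets of $Y$ of sizes $h_1,\ldots,h_k$. Let $S$ be such a set, with $|S|=h_j$. If $|S\cap J|\ge2$, split $S$ into two equal halves that both meet $J$, and add to both halves the same $j$-set, disjoint from $S$ and containing $1$. If $|S\cap J|\le1$ and $j\ge2$, split $S$ into equal halves arbitrarily, and let the added $j$-set contain $1$ and an element of $J\setminus S$. In both cases $S\in\SD(\A_q)$. So at most $\binom Mh+q\binom M{h-1}$ sets are lost.

Now take $\emptyset\ne I\subset J$ and $W\subset Y\setminus J$ with $|W|=2k-1-q-|I|$. Write $W=W_1\sqcup W_2$ with $|W_2|=k-q$. Then $\{1\}\cup I\cup W_1$ and $J\cup W_2$ belong to $\A_q$, and their symmetric difference is $\{1\}\cup(J\setminus I)\cup W$. Therefore
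$$|\SD(\A_q)|-s(n,k)\ge\sum_{i=1}^q\binom qi\binom M{h-(q+i-1)}-\binom Mh-q\binom M{h-1}.$$
Put $\rho=2/(c-2)$. For fixed $l$ and $k\to\infty$ we have $\binom M{h-l}/\binom Mh\to\rho^l$. Thus the right-hand side, divided by $\binom Mh$, tends to
$$\rho^{q-1}\big((1+\rho)^q-1\big)-1-q\rho\ \ge\ \rho\big(\rho(1+\rho)\big)^{q-1}-1-q\rho .$$
The assumption $c<3+\sqrt5$ means that $\rho(1+\rho)>1$, so the limit is positive when $q$ is large enough.
\end{proof}

\section{Auxiliaries from extremal set theory}\label{secaux}

The \textit{density} of $\A\subset\binom Za$ is $|\A|/\binom{|Z|}a$. A \textit{random pair} in $\binom Za$ is a uniformly chosen ordered pair of disjoint $a$-subsets of $Z$.

\subsection{Shadows and disjoint pairs}

We need two standard facts. The first is a consequence of the Kruskal--Katona theorem.

\begin{lem}[Bollob\'as and Thomason \cite{BT}]\label{lemshad} Let $1\le a\le b$, and let $\A\subset\binom Zb$ have density $\delta$. Then the $a$-sets contained in members of $\A$ have density at least $\delta^{a/b}$.
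\end{lem}

For the second, let $|Z|=N+a$ with $N>a\ge1$. The normalized adjacency matrix of the Kneser graph on $\binom Za$ has eigenvalues $(-1)^i(a)_i/(N)_i$, $0\le i\le a$, where $i=0$ corresponds to the constant vectors \cite{Lov}. With $r=a/N$, the remaining eigenvalues lie in $[-r,r^2]$. Expanding an indicator function in eigenvectors gives the following.

\begin{lem}\label{lemkn} Let $\A\subset\binom Za$ have density $\alpha$, and let $(X,X')$ be a random pair in $\binom Za$. Then
$$\alpha^2-r\alpha(1-\alpha)\le\Pr[X,X'\in\A]\le\alpha^2+r^2\alpha(1-\alpha).$$
Moreover, the function $T\mapsto\Pr[X'\in\A\mid X=T]$ on $\binom Za$ has mean $\alpha$ and variance at most $r^2\alpha(1-\alpha)$.
\end{lem}

\subsection{Finding a popular centre}

\begin{lem}\label{lempop} Let $a\ge1$, $n-1>2a$ and $r=a/(n-1-a)$. Let $\T\subset\binom{[n]}a$ have density $\alpha>0$, and write $|\T|=(1-\Delta)\binom{n-1}a$. Suppose that each $T\in\T$ is given a centre $x(T)\in[n]\setminus T$, and that a random pair in $\binom{[n]}a$ satisfies
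$$\Pr[X,X'\in\T,\ x(X)\ne x(X')]\le\eta\alpha .$$
Then for some $x$ the sets with centre $x$ have density at least
$$1-\frac{\Delta+\eta}{(1-r)(1-r^2)}$$
in $\binom{[n]\setminus\{x\}}a$.
\end{lem}

\begin{proof} Let $\tau_x$ be the density of the sets with centre $x$ in $\binom{[n]\setminus\{x\}}a$, and let $\tau=\max_x\tau_x$. Put $r_0=a/(n-a)\le r$. Then $\sum_x\tau_x=1-\Delta=(1+r_0)\alpha$. Let $\sigma$ be the probability that $X$ and $X'$ belong to $\T$ and have the same centre. The lower bound of Lemma \ref{lemkn} gives
$$\sigma\ge\alpha^2-r_0\alpha(1-\alpha)-\eta\alpha=\alpha(1-r_0-\Delta-\eta).$$
A given element lies outside $X\cup X'$ with probability $\frac{n-2a}n=\frac{1-r_0}{1+r_0}$. So the upper bound of Lemma \ref{lemkn}, applied on each of the sets $[n]\setminus\{x\}$, gives
$$\sigma\le\frac{1-r_0}{1+r_0}\sum_x\tau_x\big(1-(1-r^2)(1-\tau_x)\big)\le(1-r_0)\,\alpha\big(1-(1-r^2)(1-\tau)\big).$$
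Comparing the two bounds, we get $(1-r_0)(1-r^2)(1-\tau)\le\Delta+\eta$.
\end{proof}

\subsection{A weighted inequality of cross-intersecting type}\label{secw}

In this subsection $Z$ is a set of size $N+h$, where $N$ is a positive integer with
\begin{equation}\label{eqN} N(N-h-1)\ge h^2.\end{equation}
This holds if $N\ge2h$, and also if $N\ge\varphi h+1$. Put $r=h/N$ and
\begin{equation}\label{eqw} w_j=\frac{(h)_{2j-2}}{(N+j-2)_{2j-2}}\qquad(1\le j\le k).\end{equation}

\begin{defn} A \textit{ranking} of $\binom Zh$ assigns to some of the sets $S\in\binom Zh$ a rank $j\in[k]$ and a set $C(S)\subset Z\setminus S$ with $|C(S)|\le j$. An ordered pair $(S,T)$ of disjoint $h$-sets is \textit{free} if $S$ has a rank and $|C(S)\cap T|\le1$.
\end{defn}

If $S$ has rank $1$, then $(S,T)$ is free for every $T$ disjoint from $S$. So a family that avoids the second members of all free pairs is cross-intersecting with the sets of rank $1$. Higher ranks impose weaker restrictions, and in the next theorem they get smaller total weights.

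\begin{thm}\label{thmw} Fix a ranking. Let $\gamma_j$ be the density of the sets of rank $j$, and let $f$ be the probability that a random pair in $\binom Zh$ is free. Then $f\ge\gamma_1$ and
$$\sum_{j=1}^kw_j(\gamma_1+\ldots+\gamma_j)\le\frac{\gamma_1}{1-r^2}+\frac{r^2}{(1-r^2)^2}\,(f-\gamma_1).$$
\end{thm}

\begin{proof} Let $\pi_j$ be the probability that a random $h$-subset of an $N$-set meets a fixed $j$-subset in at most one element. Conditioning on the first set of the random pair, we get
\begin{equation}\label{eqf} f\ge\gamma_1+\sum_{j=2}^k\pi_j\gamma_j.\end{equation}
For $1\le j\le k-1$ we have
\begin{equation}\label{eqratio}\frac{w_{j+1}}{w_j}=\frac{(h-2j+2)(h-2j+1)}{(N+j-1)(N-j)}\le r^2 .\end{equation}
Also $\pi_{j+1}\ge\frac{N-h-j}{N-j}\,\pi_j$. Indeed, whatever the trace of the random set on $j$ given elements is, it contains one more given element with probability at most $h/(N-j)$. Writing $i=j-1$ and using \eqref{eqN} and $i+1\le h$, we obtain
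$$(N+j-1)(N-h-j)=N(N-h-1)-i(h+i+1)\ge h(h-2i)\ge(h-2j+2)(h-2j+1).$$
Hence $w_{j+1}/w_j\le\pi_{j+1}/\pi_j$. Since $w_2\le r^2$ and $\pi_2=1-w_2$, it follows that $w_j\le\frac{r^2}{1-r^2}\pi_j$ for all $2\le j\le k$. Together with \eqref{eqratio} and $w_1=1$, this gives
$$\sum_{l=1}^kw_l\le\frac1{1-r^2},\qquad \sum_{l=j}^kw_l\le\frac{w_j}{1-r^2}\le\frac{r^2}{(1-r^2)^2}\,\pi_j\quad(2\le j\le k).$$
The left-hand side in the theorem equals $\sum_j\gamma_j\sum_{l\ge j}w_l$, and \eqref{eqf} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmsd} in the case $n\ge 6k-5$}\label{seclarge}

If $\F$ is contained in a star, then $|\SD(\F)|\le s(n,k)$. In this section and the next one we therefore assume that $\F$ is intersecting and is not contained in a star, and we prove the strict inequality. Put
$$\cS_j=\{A\triangle B: A,B\in\F,\ |A\cap B|=j\}\subset\binom{[n]}{h_j},$$
so that $\SD(\F)=\cS_1\sqcup\ldots\sqcup\cS_k$, while $s(n,k)=\sum_{j=1}^k\binom{n-1}{h_j}$. For each $T\in\cS_1$ fix one representation $T=A\triangle B$, and let the centre $x(T)$ be the common element of $A$ and $B$. Define $\Delta$ by
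$$|\cS_1|=(1-\Delta)\binom{n-1}h .$$

\begin{lem}\label{lemblock} Let $T\in\cS_1$.
\begin{itemize}
\item[(i)] If $E\in\F$ and $x(T)\notin E$, then $|E\cap T|\ge2$.
\item[(ii)] If $A,B\in\F$, $(A\triangle B)\cap T=\emptyset$ and $x(T)\notin A\cap B$, then $|A\cap B\cap T|\ge2$.
\item[(iii)] If $U\in\cS_1$ is disjoint from $T$, then $x(U)=x(T)$.
\end{itemize}
\end{lem}

\begin{proof} Write $T=T_1\sqcup T_2$, where $T_1\cup\{x(T)\}$ and $T_2\cup\{x(T)\}$ belong to $\F$. The set $E$ in (i) has to meet both $T_1$ and $T_2$. For (ii), apply (i) to one of $A,B$ that avoids $x(T)$. Part (iii) is the case $|A\cap B|=1$ of (ii).
\end{proof}

The following proposition compares $\F$ with a star. It is used in both ranges.

\begin{prop}\label{propnear} Put $N=n-1-h$. Suppose that for some $x$ the members of $\cS_1$ with centre $x$ have density at least $1-b$ in $\binom{[n]\setminus\{x\}}h$, where either
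\begin{itemize}
\item[(a)] $N\ge2h$ and $b=4/9$, or
\item[(b)] $N\ge\varphi h+1$ and $b=1/10$.
\end{itemize}
Then $|\SD(\F)|<s(n,k)$.
\end{prop}

\begin{proof} We may take $x=1$. Put $r=h/N$ and $\G=\{B\in\F:1\notin B\}$; this family is non-empty. Let
$$\cN=\Big\{T\in\binom Yh: |T\cap B|\le1\text{ for some }B\in\G\Big\},$$
and let $\beta>0$ be its density. By Lemma \ref{lemblock}(i), no member of $\cN\cap\cS_1$ has centre $1$. In particular $\beta\le b$.

We define a ranking of $\binom Yh$. For a set $S$ choose $B\in\G$ with $|B\setminus S|$ as small as possible, put $C(S)=B\setminus S$, and give $S$ the rank $\max\{1,|C(S)|\}$. If $(S,T)$ is free, then $T\in\cN$. Thus $f\le\beta$, in the notation of Theorem \ref{thmw}. If $S$ has rank $1$, then all $h$-subsets of the $N$-set $Y\setminus S$ lie in $\cN$. So Lemma \ref{lemshad} gives
\begin{equation}\label{eqg1}\gamma_1\le\beta^{1/r}.\end{equation}

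We first count the members of $\SD(\F)$ that avoid $1$. A set $T\in\cN\cap\cS_1$ has the form $A\triangle B$ with $1\notin A\cup B$ and $|B\setminus T|=1$, so it has rank $1$. Hence the number of members that avoid $1$ is at most
\begin{equation}\label{eqavoid} s(n,k)-(\beta-\gamma_1)\binom{n-1}h .\end{equation}

Now let $R\subset Y$ and $R\cup\{1\}\in\cS_j$, so that $j\le k-1$. Write $R\cup\{1\}=A\triangle B$ with $1\in A\setminus B$. Then $B\in\G$ and $|B\setminus R|=j$, so every $h$-subset of $Y$ containing $R$ has rank at most $j$. By double counting, such sets $R$ have density at most $\gamma_1+\ldots+\gamma_j$ in $\binom Y{h_j-1}$. Moreover,
$$\binom{n-1}{h_j-1}\Big/\binom{n-1}h=\frac{h-2j+2}{N+2j-1}\cdot\frac{(h)_{2j-2}}{(N+2j-2)_{2j-2}}\le r\,w_j .$$
We sum over $j$, apply Theorem \ref{thmw} and add \eqref{eqavoid}. The result is
\begin{equation}\label{eqexcess}\frac{|\SD(\F)|-s(n,k)}{\binom{n-1}h}\le-(\beta-\gamma_1)+\frac r{1-r^2}\,\gamma_1+\frac{r^3}{(1-r^2)^2}\,(\beta-\gamma_1).\end{equation}
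Note that $\beta\ge\gamma_1$.

In case (a) we have $r\le1/2$, so the two fractions on the right of \eqref{eqexcess} are at most $2/3$ and $2/9$. The right-hand side is then at most $\frac{13}9\gamma_1-\frac79\beta$. This is negative, because $\gamma_1\le\beta^2\le\frac49\beta$ by \eqref{eqg1}.

In case (b) we have $r\le1/\varphi$, so the two fractions are at most $1$ and $1/\varphi<2/3$. The right-hand side is then at most $\frac43\gamma_1-\frac13\beta$. This is negative, because $\gamma_1\le\beta^{\varphi}\le10^{1-\varphi}\beta<\beta/4$ by \eqref{eqg1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsd} for $n\ge6k-5$] Here $n-1-h\ge2h$, that is, $r=h/(n-1-h)\le1/2$. Suppose that $|\SD(\F)|\ge s(n,k)$. For $j\ge2$ we use the trivial bound $|\cS_j|\le\binom{n-1}{h_j}+\binom{n-1}{h_j-1}$. Since $\binom{n-1}{i-1}\le r\binom{n-1}i$ for $i\le h$, we get
$$\Delta\le\sum_{j=2}^k\binom{n-1}{h_j-1}\Big/\binom{n-1}h\le r^3+r^5+\ldots\le\frac16 .$$
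By Lemma \ref{lemblock}(iii), we may apply Lemma \ref{lempop} to $\cS_1$ with $\eta=0$. As $(1-r)(1-r^2)\ge3/8$, the sets with some centre $x$ have density at least $1-\frac49$. Proposition \ref{propnear}(a) now gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmsd} in the case $(3+\sqrt5)k+300\le n<6k-5$}\label{secsharp}

We keep the notation $\cS_j$, $x(T)$ and $\Delta$. In this section $N=n-h$ and $r=h/N$. Since $(3+\sqrt5)k=\varphi^2(h+2)$, we have
\begin{equation}\label{eqrange}\varphi h+300\le N\le2h .\end{equation}
The next proposition replaces the trivial bound on the sizes of $\cS_2,\ldots,\cS_k$.

\begin{prop}\label{propglob} We have
$$|\SD(\F)|\le\frac1{1-r^2}\binom{n-1}h\Big(1-\frac{1-r-r^2}{1-r}\,\Delta\Big).$$
\end{prop}

\begin{proof} We define a ranking of $\binom{[n]}h$. Given $S$, consider all pairs $A,B\in\F$ with
$$A\triangle B\subset S\qquad\text{and}\qquad A\cap B\cap S=\emptyset .$$
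If there is no such pair, then $S$ gets no rank. Otherwise choose a pair with $|A\cap B|$ as small as possible, put $C(S)=A\cap B$, and give $S$ the rank $|C(S)|$. The sets of rank $1$ are exactly the members of $\cS_1$, so $(1+r)\gamma_1=1-\Delta$.

Let $(S,T)$ be a random pair. The event that $T\in\cS_1$ and $x(T)\in S$ has probability $r\gamma_1$. On this event the pair is not free: if $S$ has a rank, then $x(T)\notin C(S)$, and Lemma \ref{lemblock}(ii) gives $|C(S)\cap T|\ge2$. Hence $f\le1-r\gamma_1$, that is,
\begin{equation}\label{eqfd} f-\gamma_1\le\Delta .\end{equation}

A set $A\triangle B\in\cS_j$ can be extended to an $h$-set disjoint from $A\cap B$ in $\binom{N+j-2}{2j-2}$ ways, and each extension has rank at most $j$. An $h$-set has $\binom h{2j-2}$ subsets of size $h_j$. Therefore, by \eqref{eqw},
$$|\cS_j|\le w_j(\gamma_1+\ldots+\gamma_j)\binom nh .$$
Summing over $j$ and using Theorem \ref{thmw} and \eqref{eqfd}, we get
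$$|\SD(\F)|\le\binom nh\Big(\frac{1-\Delta}{(1+r)(1-r^2)}+\frac{r^2\Delta}{(1-r^2)^2}\Big).$$
Since $\binom nh=(1+r)\binom{n-1}h$, this is the stated bound.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmsd}] We first estimate $s(n,k)$ from below. For $0\le i\le k-1$,
$$\binom{n-1}{h-2i}\Big/\binom{n-1}h=\prod_{l=0}^{2i-1}\frac{h-l}{N+l}\ge r^{2i}\prod_{l=0}^{2i-1}\Big(1-\frac lh\Big)\Big(1-\frac lN\Big)\ge r^{2i}\Big(1-\frac{4i^2}h\Big).$$
For $i\ge k$ the last expression is negative, so we may sum it over all $i\ge0$. As $r\le1/\varphi$, we obtain
$$\frac{s(n,k)}{\binom{n-1}h}\ge\frac1{1-r^2}\Big(1-\frac4h\cdot\frac{r^2(1+r^2)}{(1-r^2)^2}\Big)\ge\frac1{1-r^2}\Big(1-\frac6h\Big).$$
By \eqref{eqrange},
$$\frac{1-r-r^2}{1-r}=\frac{(N-\varphi h)(N+h/\varphi)}{N(N-h)}\ge\frac{300}h .$$
Suppose that $|\SD(\F)|\ge s(n,k)$. The last two displays and Proposition \ref{propglob} give $\Delta\le1/50$.

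Apply Lemma \ref{lempop} to $\cS_1$ with $\eta=0$. The ratio $h/(n-1-h)$ in that lemma is at most $1/\varphi$, and $(1-\varphi^{-1})(1-\varphi^{-2})=\varphi^{-3}$. So the sets with some centre $x$ have density at least $1-\varphi^3/50>9/10$. Proposition \ref{propnear}(b) gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmd}}\label{secd}

Put $t=k-1$, so that $n\ge6t+1$ and $r=t/(n-1-t)\le1/5$. As before, the bound is clear for subfamilies of a star. Suppose that $\F$ is not contained in a star and that $|\D(\F)|\ge d(n,k)$. All members of $\D(\F)$ have size at most $t$. Let $\T$ consist of those of size $t$, let $\alpha$ be the density of $\T$, and write $|\T|=(1-\Delta)\binom{n-1}t$. Bounding the number of $i$-sets by $\binom{n-1}i+\binom{n-1}{i-1}$ for $i<t$, we get
$$\Delta\le r^2+r^3+\ldots\le\frac1{20}.$$

For each $T\in\T$ choose a centre $x(T)\notin T$ with $T\cup\{x(T)\}\in\F$. If $T,U\in\T$ are disjoint and have different centres, then $x(T)\in U$ or $x(U)\in T$, because $\F$ is intersecting. For a random pair, the event that $X\in\T$ and $x(X)\in X'$ has probability $\alpha t/(n-t)\le\alpha/5$. So Lemma \ref{lempop} applies with $\eta=2/5$. We may therefore assume that the sets with centre $1$ have density at least
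$$1-\frac{1/20+2/5}{(4/5)(24/25)}>\frac25$$
in $\binom Yt$.

Let $\G=\{B\in\F:1\notin B\}$, let $\cN$ be the family of $t$-subsets of $Y$ that are disjoint from some member of $\G$, and let $\beta$ be the density of $\cN$. If $T\in\cN$, then $T\cup\{1\}\notin\F$. Thus $0<\beta\le3/5$. We show that most members of $\cN$ are missing from $\D(\F)$, and that the differences containing $1$ do not make up for them.

Let $T\in\cN\cap\T$. Then $x(T)\ne1$, so $T\cup\{x(T)\}\in\G$, and every $t$-subset of $Y$ disjoint from this set lies in $\cN$. For a random pair in $\binom Yt$ this gives $\Pr[X'\in\cN\mid X=T]\ge1-r\ge4/5$. By Lemma \ref{lemkn} and Chebyshev's inequality,
\begin{equation}\label{eqcheb}|\cN\cap\T|\le\frac{1-\beta}{25\,(4/5-\beta)^2}\,|\cN|\le\frac25|\cN| ,\end{equation}
since the fraction is increasing in $\beta$ on $[0,3/5]$.

Now let $R\subset Y$, $|R|=i<t$, and $R\cup\{1\}=A\setminus B\in\D(\F)$. Then $B\in\G$, and $R$ lies in the set $Y\setminus B$ of size $M=n-2-t\ge5t-1$. So $R$ is contained in at least $\binom{M-i}{t-i}$ members of $\cN$. For a given $i$, the number of such $R$ is therefore at most
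$$|\cN|\binom ti\Big/\binom{M-i}{t-i}=|\cN|\binom Mi\Big/\binom Mt\le\Big(\frac t{M-t+1}\Big)^{t-i}|\cN|\le4^{i-t}|\cN| .$$
Summing over $i<t$, we see that at most $|\cN|/3$ members of $\D(\F)$ contain $1$. Together with \eqref{eqcheb}, this yields
$$|\D(\F)|\le d(n,k)-|\cN|+\frac25|\cN|+\frac13|\cN|<d(n,k),$$
a contradiction. \qed

\end{document}
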